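\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[boxed,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SPLIT}{\texttt{SPLIT}}

\title{One or Three: The FPT Approximability of Fair Clustering\\ with Outliers under Every Norm of the Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{fair norm of radii with outliers}, we must cover all but $z$ points of a metric space by $k$ balls whose centers meet group quotas, minimizing a monotone symmetric norm of the radii. A $(3+\eps)$-approximation in FPT time, parameterized by $k$, is known for every norm, and the factor is known to be optimal for $\ell_\infty$.

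We determine the optimal factor for all norms: it is always either $1$ or $3$. If repeating every coordinate a bounded number of times always doubles the norm, we give a randomized FPT $(1+\eps)$-approximation for every fixed $\eps>0$. Otherwise, every constant factor below $3$ is W[1]-hard. The first case includes the sum of radii and every $\ell_p$ norm with $p<\infty$. Our scheme opens exactly $k$ centers, respects the outlier budget, and meets lower and upper quotas on any number of groups. It is also oblivious to the norm. Previously, an FPT approximation scheme in general metrics was known only for the sum of radii without quotas or outliers.

The algorithm builds a random hierarchical partition in which some near-optimal solution uses a constant number of balls per node, and then applies dynamic programming. It extends to any fixed number of separate outlier budgets.
\end{abstract}

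\section{Introduction}

Many clustering problems ask for $k$ small balls that cover a metric space, and differ only in how the radii are aggregated. Taking the maximum gives $k$-center, whose optimal approximation factor is $2$, or $3$ if the centers must come from a given set of facilities~\cite{HS86}. Allowing fixed-parameter tractable (FPT) time in $k$ does not improve these factors. Taking the sum gives the \emph{sum of radii} problem~\cite{CP04}, which is easier to approximate. It has a polynomial-time $(3+\eps)$-approximation~\cite{BERW24} and a quasi-polynomial approximation scheme~\cite{GKKPV10}. Grandoni, Gupta and Yadav~\cite{GGY26} recently gave it an FPT approximation scheme, improving on the factor $2+\eps$~\cite{BLS23,CXXZ24}.

\paragraph*{Fairness and Robustness.}
Two side conditions are common. An outlier budget lets $z$ points stay uncovered~\cite{CKMN01}. Fairness quotas bound the number of centers taken from each demographic group~\cite{KAM19}. Gadekar~\cite{Gad26a} combined the two for the sum of radii and obtained an FPT $(3+\eps)$-approximation. To our knowledge this is the best published factor.

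\paragraph*{Norm Objectives.}
Monotone symmetric norms interpolate between the maximum and the sum~\cite{CS19,HKS25}. The algorithm of~\cite{Gad26a} achieves $3+\eps$ for every such norm of the radii. The matching lower bound, however, concerns only $\ell_\infty$. It says nothing about the sum, the sum of squares, or any other given objective. This leaves the following question.
\begin{center}
\emph{For a given norm, what is the best factor achievable in FPT time?}
\end{center}
One might expect the answer to rise gradually from $\ell_1$ to $\ell_\infty$. We show that it takes only two values, and we identify the property of the norm that decides between them.

\subsection{Our Results}

Our results allow lower and upper quotas on arbitrarily many groups (Definition~\ref{def:problem}), and no constraint is ever violated. We state the most familiar case first.

\begin{theorem}\label{thm:lp}
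For fixed $1\le p<\infty$ and $\eps\in(0,1/10]$, fair $\ell_p$-norm of radii with outliers has a randomized $(1+\eps)$-approximation running in time $2^{O(k\log^2(k/\eps))}\,n^{O_{p,\eps}(1)}$. In particular, this holds for fair sum of radii with outliers.
\end{theorem}

For $p>1$, we know of no earlier FPT scheme even without quotas and outliers. The quasi-polynomial scheme of Bandyapadhyay and Varadarajan~\cite{BV16} opens $(1+\eps)k$ balls.

For a vector $x$, let $x^{(m)}$ be the vector that repeats each entry of $x$ exactly $m$ times. Vectors with fewer than $k$ entries are padded with zeros.

\begin{definition}[Repetition number]
The \emph{repetition number} $\rep(f)$ of a monotone symmetric norm $f$ on $\mathbb R^k$ is the least integer $m\ge2$ such that $f(x^{(m)})\ge 2f(x)$ for every nonnegative $x$ with at most $k/m$ entries.
\end{definition}

An objective is specified by a \emph{norm family} $(f_k)_{k\ge1}$, where $f_k$ is a monotone symmetric norm on $\mathbb R^k$. We assume that one algorithm evaluates all $f_k$ to any requested precision in polynomial time. The norms for different $k$ need not be otherwise related.

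\begin{theorem}[Main Result]\label{thm:main}
Consider fair norm of radii with outliers under a norm family $(f_k)$, parameterized by $k$.
\begin{enumerate}
\item[(i)] If $\sup_k\rep(f_k)<\infty$, there is a randomized FPT $(1+\eps)$-approximation for every fixed $\eps>0$.
\item[(ii)] If $\sup_k\rep(f_k)=\infty$, then $(3-\delta)$-approximation is W[1]-hard for every fixed $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

Together with~\cite{Gad26a}, this shows that the threshold is exactly $1$ or exactly $3$, unless W[1] has randomized FPT algorithms. Table~\ref{tab} gives examples. When the $f_k$ are restrictions of one symmetric sequence space, the condition in (i) is the classical condition that the upper Boyd index is finite~\cite{LT79}. We use nothing from that theory.

\begin{table}[h]\centering
\begin{tabular}{llc}\hline
Objective (radii sorted as $r_1\ge r_2\ge\cdots$) & Repetition number & Threshold\\\hline
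$\ell_p$, $p<\infty$ & at most $\lceil 2^p\rceil$ & 1\\
weak $\ell_p$: $\max_t t^{1/p-1}(r_1+\dots+r_t)$, $p<\infty$ & at most $\lceil 2^p\rceil$ & 1\\
$\sum_i i^{-\gamma}r_i$, $0\le\gamma<1$ & at most $\lceil 2^{1/(1-\gamma)}\rceil$ & 1\\
$\sum_i i^{-\gamma}r_i$, $\gamma\ge1$ & unbounded & 3\\
$\Top_t=r_1+\dots+r_t$, $t=t(k)$ & $\Theta(k/t)$ & 1 if $t=\Omega(k)$, else 3\\\hline
\end{tabular}
\caption{Examples of Theorem~\ref{thm:main}. The upper bounds on the repetition number follow by substitution. The lower bounds are witnessed by all-ones vectors.}\label{tab}
\end{table}

Theorems~\ref{thm:lp} and~\ref{thm:main}(i) follow from the next statement. As in~\cite{Gad26a}, the algorithm outputs a list, and the norm is needed only to select the best entry.

\begin{theorem}\label{thm:list}
Given an instance, an integer $m\ge2$ and $\eps\in(0,1/10]$, a randomized algorithm outputs a list of feasible solutions in time
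\[
2^{O(k\log^2(k/\eps))}\cdot n^{\exp(\eps^{-O(\log^2m)})}.
\]
With probability at least $1-1/n$, the list contains a $(1+\eps)$-approximate solution for every monotone symmetric norm $f$ with $\rep(f)\le m$.
\end{theorem}

The exponent is large and we have not optimized it. For the unconstrained sum of radii, the scheme of~\cite{GGY26} is deterministic and has a much smaller exponent. Section~\ref{sec:ext} extends our scheme to a fixed number of client classes with separate outlier budgets.

\paragraph*{Hardness of Approximation.}
The lower bound in Theorem~\ref{thm:main} needs neither quotas nor outliers if facilities and clients are separate. For the plain problem, in which every point must be covered and any point may be a center, we prove hardness $2-\delta$ under the same condition. So the repetition number decides whether a scheme exists for the plain problem as well. The exponent of $n$ in our scheme must depend on $\eps$, since removing that dependence is W[2]-hard already for the plain sum of radii~\cite{Gad26b}.

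\subsection{Technical Overview}

\subsubsection{Challenges in Existing Techniques}

\paragraph*{Greedy approaches.}
The standard FPT step picks an uncovered point, guesses the radius of its optimal ball, and opens a ball a constant factor larger~\cite{BLS23,CXXZ24}. The dense-ball search of~\cite{Gad26a} adapts this to outliers. Both lose a constant factor on every ball.

\paragraph*{Enumeration and charging.}
The closest work is~\cite{GGY26}. It encloses optimal clusters in coarse ``defensive'' balls, pays for those on the boundary of a subproblem, and enumerates a few optimal balls inside. We borrow this division of labor. Their analysis relies on additivity: each round of enumeration removes a constant fraction of the remaining cost, so a constant number of rounds suffices. General norms behave differently. Under weak $\ell_2$, a profile with $4^i$ balls of radius $2^{-i}$ for many values of $i$ has norm $O(1)$, yet each scale on its own has norm $1$. No scale may be treated coarsely. Moreover, with outliers, an uncovered point need not lie near any optimal ball.

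\paragraph*{Random partitions.}
The quasi-polynomial schemes~\cite{GKKPV10,BV16} use random partitions whose quality degrades with $n$. Also, a ball cut by a partition may be needed on both sides, and quotas forbid opening it twice.

\subsubsection{What the repetition number gives}
A bounded repetition number means that enlarging a small fraction of the balls \emph{at each scale} is almost free. This lets us merge crowded groups of optimal balls until the solution has polynomial growth. The metric itself remains arbitrary. For the sum objective on stable instances, a growth bound by exchange also appears in~\cite{RR26}.

We enlarge one more ball to deal with outliers. Let $\theta$ be the largest number of outliers near a small optimal ball. Enlarging that ball gains $\theta$ points, so we may abandon any ball that has at most $\theta/k$ points left to cover. A sample of rate about $1/\theta$ then hits all other small balls and avoids all nearby outliers, with probability depending only on $k$.

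\subsubsection{A hierarchy that does not depend on the enumerated balls}
At each node of a tree, we use such a sample to locate the small balls coarsely. We then partition around these locations by a weighted version of the method of C\u alinescu, Karloff and Rabani~\cite{CKR05}. Polynomial growth makes the probability of a cut independent of both $n$ and $k$. A coarse ball that is cut becomes a child of its own, and it is served by the center of an optimal ball that it contains. Thus no center is duplicated.

The large balls of a node are \emph{not} guessed before the node is partitioned. The partition may be useless near them, so we enlarge them to absorb the affected children. This is expensive only for balls just above the threshold between small and large. The usual shifting argument~\cite{HM85} would sacrifice entire scales. Instead, every node chooses its threshold independently, and concentration shows that few balls of each scale are affected.

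\subsubsection{The final algorithm}
The tree has depth $O(\log(k/\eps))$, and some near-optimal solution places only a constant number of balls at each node. Since the tree is fixed before these balls are chosen, dynamic programming finds them. The enumeration costs of different levels add instead of multiplying.

\section{Preliminaries}

Let $\ball(x,r)=\{y\in X:d(x,y)\le r\}$. The distance to the empty set is $\infty$.

\begin{definition}[Fair Norm of Radii with Outliers]\label{def:problem}
An instance has a metric space $(X,d)$ on $n\ge2$ points, clients $C\subseteq X$, facilities $F\subseteq X$, and integers $k,z$. The facilities are partitioned into groups $G_g$ with integer quotas $0\le\alpha_g\le\beta_g\le k$. A feasible solution consists of distinct centers $c_1,\dots,c_k\in F$ and radii $r\in\mathbb R^k_{\ge0}$ such that
\begin{itemize}
\item each $G_g$ contains between $\alpha_g$ and $\beta_g$ centers, and
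\item at most $z$ clients lie outside $\bigcup_j\ball(c_j,r_j)$.
\end{itemize}
Its cost under a monotone symmetric norm $f$ is $f(r)$.
\end{definition}

The fair and fair-range problems of~\cite{Gad26a} are the case $F=C=X$. We assume that the instance is feasible. We scale every norm so that $f(1,0,\dots,0)=1$, which gives $\|x\|_\infty\le f(x)\le\|x\|_1$.

If the inequality defining $\rep(f)$ holds for $m$, then by monotonicity it holds for all larger integers. Our analysis uses the repetition number only through the following lemma.

\begin{lemma}[Dilution]\label{lem:dil}
Let $\rep(f)\le2^a$ for an integer $a\ge1$, let $r\in\mathbb R^k_{\ge0}$, and let $N\ge1$ and $\lambda>0$ be reals. Suppose that each entry $y_i$ of a nonnegative vector $y$ is assigned $\lfloor N\rfloor$ coordinates of $r$, each of value at least $y_i/\lambda$, and that no coordinate is assigned twice. Then $f(y)\le2\lambda N^{-1/a}f(r)$.
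\end{lemma}
\begin{proof}
Let $t$ be the largest integer with $2^{at}\le N$, so $2^t>N^{1/a}/2$. The vector $y^{(2^{at})}$ has at most $k$ entries and is dominated by a permutation of $\lambda r$. Applying the defining inequality $t$ times gives $2^tf(y)\le f(y^{(2^{at})})\le\lambda f(r)$.
\end{proof}

\paragraph*{Outline.}
Section~\ref{sec:col} replaces quotas by colors. Section~\ref{sec:alg} proves Theorem~\ref{thm:list}, Section~\ref{sec:hard} proves Theorem~\ref{thm:main}(ii), and Section~\ref{sec:ext} treats several outlier budgets.

\section{From Fair Instances to Colorful Instances}\label{sec:col}

A \emph{colorful} instance has disjoint sets $F_1,\dots,F_k\subseteq F$ and asks for one center from each. We follow the reduction of~\cite{Gad26a}, which splits groups into unit slots and applies color coding~\cite{AYZ95}. We reserve colors for the lower quotas, and we also color the facilities to keep the centers distinct.

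\begin{lemma}\label{lem:col}
In polynomial time one can sample disjoint sets $F_1,\dots,F_k\subseteq F$ such that every choice of one facility from each set meets all quotas. Any fixed set of $k$ facilities that meets the quotas is such a choice with probability at least $k^{-2k}$.
\end{lemma}
\begin{proof}
Give $G_g$ exactly $\alpha_g$ mandatory slots and $\beta_g-\alpha_g$ optional slots. Let $L=\sum_g\alpha_g\le k$, and give the mandatory slots the distinct colors $1,\dots,L$. If $L<k$, color each optional slot independently and uniformly from $\{L+1,\dots,k\}$. Color each facility independently and uniformly from $[k]$. Let $F_i$ contain the facilities of color $i$ whose group has a slot of color $i$.

A center chosen from $F_i$ can occupy a slot of color $i$ in its group. These slots are distinct and include all mandatory ones, so the quotas hold. Conversely, match a feasible center set to distinct slots, filling all mandatory ones. With probability at least $k^{-k}$ these slots have distinct colors. Given this, every center receives the color of its slot with probability $k^{-k}$.
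\end{proof}

The algorithm of~\cite[Section 4]{Gad26a} gives a $(3+\eps)$-approximation for colorful instances, under any monotone symmetric norm, in time $2^{O(k\log(k/\eps))}n^{O(1)}$. So Lemma~\ref{lem:col} also gives the upper bound $3+\eps$ in the full generality of Definition~\ref{def:problem}.

\section{An FPT Approximation Scheme for Colorful Instances}\label{sec:alg}

\subsection{The Algorithm}

\paragraph*{Parameters.}
Fix $m\ge2$ and $\eps\in(0,1/10]$. Put $a=\lceil\log_2m\rceil$, $q=2a+1$ and $K=2(16/\eps)^a$. Let $D$ be the least integer such that
\begin{equation}\label{eq:D}
\sqrt D\ge28\,(176/\eps)^a
\qquad\text{and}\qquad
16\bigl(1+\ln K+q\ln(32t)\bigr)\le\sqrt t\quad\text{for all }t\ge D.
\end{equation}
Let $\Lambda$ be the least power of $4$ that is at least $10D/\eps$. Then define, in this order,
\[
H=\lceil2(20D/\eps)^a\rceil,\quad
M=\lceil K(10D\Lambda^{2H})^q\rceil,\quad
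\sigma=\frac{\eps}{5DMH^2},\quad
M_0=\lceil(4/\sigma)^a\rceil+1 .
\]
These constants depend only on $m$ and $\eps$. We have $D=\eps^{-O(a)}$ and $H=\eps^{-O(a^2)}$, so $M$ and $M_0$ are at most $\exp(\eps^{-O(a^2)})$.

The algorithm enumerates an estimate $\tau$ of the optimal cost and an integer $\theta\ge0$. For each \emph{level} $\ell\ge0$, put
\[
\eta=\eps\tau/k,\qquad s_\ell=\sigma\tau\Lambda^{-\ell},\qquad \Delta_\ell=Ds_\ell,\qquad
\cR_\ell=\{s_\ell4^{-i}:i=0,1,\dots\}\cap[\eta,\infty).
\]
Note that $\Delta_\ell\ge9s_\ell$. Both $|\cR_\ell|$ and the number of levels with $s_\ell\ge\eta$ are at most $\nu:=1+\log_4(k/\eps)$.

\paragraph*{The tree.}
Algorithm~\ref{alg:split} builds a tree whose nodes are sets of clients. The children of an internal node partition it, and empty children are omitted. All random draws are independent.

\begin{algorithm}[h]
\caption{\SPLIT$(P,\ell)$: build the subtree of a node $P$ of level $\ell$}\label{alg:split}
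\lIf{$s_\ell<\eta$}{make $P$ a leaf and return}
Sample each client of $P$ with probability $1/(\theta+1)$\;
Scan the sample in a fixed order. A sampled client $x$ becomes a \emph{landmark} unless $d(x,y)\le6\rho(y)$ for an earlier landmark $y$. A new landmark draws $\rho(x)$ uniformly from $\cR_\ell$, and its \emph{region} is $Y_x=P\cap\ball(x,8\rho(x))$\;
Draw $R$ uniformly from $[\Delta_\ell,2\Delta_\ell]$. Give each landmark $x$ an exponential clock of rate $\rho(x)^q$. Each client of $P$ joins the \emph{cell} of the landmark with the earliest clock among those within distance $R$, if there is one\label{ln:ckr}\;
Call a landmark $x$ \emph{cut} if $Y_x$ is not contained in one cell. For each cut $x$ in turn, create a leaf $W_x$, called a \emph{wall}, consisting of $Y_x$ minus the earlier walls\;
For each cell, create an \emph{inner child} $Q$ consisting of the cell minus all walls. Put the remaining clients of $P$ in one more leaf\;
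For each inner child $Q$, draw $\ell(Q)$ uniformly from $\{\ell+H+1,\dots,\ell+2H\}$ and call \SPLIT$(Q,\ell(Q))$\label{ln:level}\;
\end{algorithm}

\begin{definition}[Placement]
A \emph{placement} declares some nodes \emph{open}. The root is open, and so is the parent of any other open node. It places at most $M$ balls at each open node, and all these balls have centers of distinct colors. A client is \emph{credited} if it is covered by a ball placed at the deepest open node that contains it. The \emph{credit} of the placement is the number of credited clients.
\end{definition}

Algorithm~\ref{alg:trial} describes one trial. The final list is the union of the lists from independent trials. By Lemma~\ref{lem:col}, every listed solution is feasible.

\begin{algorithm}[h]
\caption{One trial}\label{alg:trial}
Draw $F_1,\dots,F_k$ by Lemma~\ref{lem:col}, and stop if one of them is empty\;
\ForEach{$\tau=2^id(x,y)$ with $x\ne y$ and $0\le i\le\lceil\log_2k\rceil$, each $\theta\in\{0,\dots,n\}$, and each set $T$ of at most $M_0$ balls of the form $\ball(c,d(c,v))$, $v\in X$, with centers of distinct colors}{
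Let $P_0$ be the set of clients not covered by $T$, and call \SPLIT$(P_0,0)$\;
\ForEach{$\hat r\in[0,2\tau]^k$ whose entries are multiples of $\eta$}{
Compute a placement of maximum credit that avoids the colors of $T$ and uses radius $\hat r_j$ for color $j$\;
Add $T$ and a zero-radius ball of each unused color. Shrink each ball as far as possible without losing a client\;
If at most $z$ clients are uncovered, add the solution to the list\;
}}
\end{algorithm}

\subsection{Analysis}

Fix a feasible solution with centers $c_j\in F_j$ and radii $r^*$, called the \emph{target}, and fix $\tau>0$. A norm $f$ is \emph{admissible} if $\rep(f)\le m$ and $f(r^*)\le\tau$. Assume that an admissible norm exists. None of the objects constructed below depends on $f$, and the cost bounds hold for every admissible $f$. This subsection proves the following lemma.

\begin{lemma}[Structure]\label{lem:structure}
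There are choices of $T$ and $\theta$ for which, with probability $2^{-O(k\log^2(k/\eps))}$, the tree has a placement such that:
\begin{enumerate}
\item[(i)] it avoids the colors of $T$;
\item[(ii)] its credit plus $|C\setminus P_0|$ is at least $|C|-z$;
\item[(iii)] the vector $r'$ of its radii and those of $T$ satisfies $f(r')\le f(r^*)+7\eps\tau$.
\end{enumerate}
\end{lemma}

\subsubsection{Preparing the target}

\begin{lemma}[Polynomial growth]\label{lem:growth}
There are $J\subseteq[k]$ and radii $r_j\ge\eta$, $j\in J$, such that the balls $B_j=\ball(c_j,r_j)$ cover every point covered by the target, $f(r)\le f(r^*)+2\eps\tau\le2\tau$, and
\begin{equation}\label{eq:growth}
\sum_{i\in J:\ r_i\le R,\ d(c_i,c_j)\le R}r_i^q\ \le\ K(2R)^q
\qquad\text{for all }j\in J\text{ and }R\ge r_j .
\end{equation}
\end{lemma}
\begin{proof}
Start with $J=[k]$ and $r^0_j=\max(r^*_j,\eta)$. Then $f(r^0)\le f(r^*)+\eps\tau\le2\tau$. While some pair $(j,R)$ violates~\eqref{eq:growth}, replace all balls in the sum by $\ball(c_j,2R)$, which keeps the index $j$. The new ball contains the replaced ones. At least two balls are replaced, so the process ends.

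Consider a final ball of radius $y$ that was created by a merge. Let $I$ be the set of initial balls merged into it, directly or indirectly. These sets are disjoint for different final balls. Since $K\ge1$, induction on the merges gives $r^0_i\le y$ for $i\in I$ and $\sum_{i\in I}(r^0_i)^q\ge Ky^q$.

For $u\ge1$, let $N_u$ count the $i\in I$ with $2^{-u}y<r^0_i\le2^{-u+1}y$. Then $\sum_uN_u2^{-(u-1)q}\ge K$. So some $u$ satisfies $N_u2^{-(u-1)q}\ge K2^{-u}$, that is,
\[
N_u\ge(K/2)\,4^{a(u-1)}.
\]
Call one such $u$ the type of the ball. By Lemma~\ref{lem:dil} with $\lambda=2^u$, the radii of the merged balls of type $u$ have norm at most
\[
2\cdot2^u\cdot\frac{\eps}{16}\,4^{-(u-1)}\cdot2\tau=2^{-u}\eps\tau .
\]
The unmerged balls have norm at most $f(r^0)$. Summing over $u$ proves the cost bound.
\end{proof}

\paragraph*{The choice of $T$ and $\theta$.}
Let $Z$ be the set of clients outside all $B_j$, so $|Z|\le z$. Among the $j\in J$ with $r_j\le s_0$, let $j^*$ maximize $|Z\cap\ball(c_j,4\Delta_0)|$, and let $\theta$ be this maximum. Let $T$ consist of $\ball(c_{j^*},4\Delta_0)$ and all $B_j$ with $r_j>s_0$. If no radius is at most $s_0$, omit $j^*$ and put $\theta=0$.

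If $N\ge1$ radii exceed $s_0$, then Lemma~\ref{lem:dil}, applied to the one-entry vector $(s_0)$, gives $\sigma\tau\le4N^{-1/a}\tau$. Hence $|T|\le M_0$. Shrinking each ball of $T$ to its farthest point does not change it as a set, so the algorithm considers this $T$.

Let $J_0\subseteq J$ be the set of indices not used by $T$. Partition $P_0\setminus Z$ into possibly empty sets $A_j\subseteq B_j$, $j\in J_0$. Since $T$ covers at least $\theta$ clients of $Z$,
\begin{equation}\label{eq:slack}
|C\setminus P_0|+\bigl(|P_0\setminus Z|-\theta\bigr)\ \ge\ |C\setminus Z|\ \ge\ |C|-z .
\end{equation}
So it suffices to credit all but $\theta$ clients of $\bigcup_jA_j$.

Let $Z'$ be the set of clients of $Z$ within distance $4\Delta_0$ of some $c_j$ with $j\in J_0$. By the choice of $\theta$, we have $|Z'|\le k\theta$. For $j\in J_0$, let $\rho_j$ be the least element of $\cR_0$ that is at least $r_j$. Then $r_j\le\rho_j<4r_j$, and $r_j\le s_\ell$ implies $\rho_j\in\cR_\ell$.

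\subsubsection{One split}

We mark some nodes as \emph{active} and give each active node $P$ a set $J_P\subseteq J_0$. We also declare some clients \emph{lost}. The root is active, with $J_{P_0}=J_0$. We maintain the following invariant.
\begin{equation}\label{eq:inv}
\text{Each client of an active node $P$ is in $Z$, or is lost, or is in $A_j$ for some $j\in J_P$.}
\end{equation}

\paragraph*{Notations.}
Let $P$ be an active node of level $\ell$, and write $s=s_\ell$ and $\Delta=\Delta_\ell$. An index $j\in J_P$ is
\begin{itemize}
\item \emph{large} if $r_j>s$;
\item \emph{heavy} if $r_j\le s$ and $|A_j\cap P|>\theta/k$;
\item \emph{light} otherwise, in which case we declare the clients of $A_j\cap P$ lost.
\end{itemize}
Let $U$ be the union of the balls $B_j$ with $j$ large. The root has no large index. If $s<\eta$, then $P$ is a leaf and every index in $J_P$ is large. Assume now that $s\ge\eta$.

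A sampled client $x$ is \emph{genuine} if it lies in $A_j$ for a heavy $j$. For a genuine $x$, let $j(x)$ be a heavy index with the largest $\rho_j$ subject to $d(x,c_j)\le3\rho_j$, with ties broken in a fixed way. This is well defined, because the index whose set contains $x$ qualifies. We require two events.
\begin{description}
\item[(E1)] The sample contains no client of $Z'$ and no lost client, and it meets $A_j\cap P$ for every heavy $j$.
\item[(E2)] Every genuine landmark $x$ draws $\rho(x)=\rho_{j(x)}$.
\end{description}
Assume that both hold. Then $x\mapsto j(x)$ is injective on genuine landmarks. Indeed, two landmarks with the same index $j$ would be within distance $6\rho_j$, and the later one would not have become a landmark. Also, \eqref{eq:inv} and (E1) give:
\begin{equation}\label{eq:local}
\text{a sampled client within distance $4\Delta$ of some $c_j$, $j\in J_0$, is genuine or lies in $U$.}
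\end{equation}

A landmark $x$ is \emph{clean} if it is genuine and $d(x,U)>3\Delta$. For an inner child $Q$, let $J_Q$ be the set of heavy $j$ with $A_j\cap Q\neq\emptyset$. We mark $Q$ active if $J_Q\ne\emptyset$ and $d(Q,U)>\Delta$. An active child is disjoint from $U$, so it inherits~\eqref{eq:inv}. Every inner child has diameter at most $4\Delta$.

\begin{lemma}\label{lem:split}
Under (E1) and (E2), the following hold.
\begin{enumerate}
\item[(a)] If $j$ is heavy and some $v\in A_j\cap P$ has $d(v,U)>\Delta$, then $B_j\cap P\subseteq Y_x$ for some landmark $x$.
\item[(b)] The sets $J_Q$ of the active children are pairwise disjoint. None contains $j(x)$ for a genuine cut landmark $x$.
\item[(c)] If $j$ is large or heavy, then every $v\in A_j\cap P$ with $d(v,U)>5\Delta$ lies in an active child or in the wall of a clean landmark.
\item[(d)] For each active child $Q$, at most $M$ indices $j\in J_Q$ have $r_j>s_{\ell+2H}$.
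\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (E1), some $y\in A_j\cap P$ is sampled. Some landmark $x$, possibly $y$ itself, has $d(x,y)\le6\rho(x)$. Then $d(x,c_j)\le7s$ and $d(x,v)\le8s\le\Delta$. Thus $x\notin U$, and $x$ is genuine by~\eqref{eq:local}.

If $\rho_j>\rho(x)$, then $\rho_j\ge4\rho(x)$, and so $d(x,c_j)\le6\rho(x)+\rho_j\le3\rho_j$. This contradicts the choice of $j(x)$. Hence $\rho_j\le\rho(x)$, and every point of $B_j$ is within distance $6\rho(x)+2\rho_j\le8\rho(x)$ of $x$.

(b) Let $Q$ be active and $j\in J_Q$. By (a), $B_j\cap P\subseteq Y_x$ for some $x$. This region meets $Q$, and $Q$ avoids the regions of all cut landmarks, so $x$ is not cut. Thus $B_j\cap P$ lies in one cell, which determines $Q$.

If $x$ is genuine and cut, then $B_{j(x)}\cap P\subseteq P\cap\ball(x,4\rho(x))\subseteq Y_x$. So $B_{j(x)}$ meets no inner child.

(c) Since $v\notin U$, the index $j$ is heavy. Suppose that $v$ lies in a wall $W_x$. Then $d(x,v)\le8s$, so $d(x,U)>4\Delta$ and $d(x,c_j)\le9s$. By~\eqref{eq:local}, $x$ is clean.

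Now suppose that $v$ lies in no wall. By (a), $v$ is within distance $8s\le R$ of a landmark. So it belongs to a cell, and hence to an inner child $Q$. We have $j\in J_Q$ and $d(Q,U)>5\Delta-4\Delta$, so $Q$ is active.

(d) The balls indexed by $J_Q$ have radius at most $s$ and meet $Q$. Their centers are therefore within distance $4\Delta+2s\le5\Delta$ of each other. By~\eqref{eq:growth}, at most $K(10\Delta/s_{\ell+2H})^q\le M$ of them have radius above $s_{\ell+2H}$.
\end{proof}

The next proof is a weighted form of the harmonic-sum argument of~\cite{CKR05,FRT04}.

\begin{lemma}\label{lem:cut}
Fix a sample and values $\rho(\cdot)$ that satisfy (E1) and (E2). Over the draws in line~\ref{ln:ckr}, a clean landmark $x$ is cut with probability at most $\sqrt{\rho(x)/\Delta}$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(x)$. List the landmarks within distance $3\Delta$ of $x$ as $y_1=x,y_2,\dots,y_N$, in order of distance from $x$. None lies in $U$. All are within distance $3\Delta+3s\le4\Delta$ of $c_{j(x)}$, so all are genuine by~\eqref{eq:local}. Their indices $j(y_i)$ are distinct, and the corresponding centers are within distance $3\Delta+6s\le4\Delta$ of $c_{j(x)}$. Put $w_i=\rho(y_i)^q$. By~\eqref{eq:growth},
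\[
w_1+\dots+w_N\le4^qK(8\Delta)^q=K(32\Delta)^q .
\]

Among the landmarks within distance $R+8\rho\le3\Delta$ of $x$, let $y_i$ have the earliest clock. No landmark with an earlier clock is within distance $R$ of a point of $Y_x$. So if $d(x,y_i)\le R-8\rho$, all of $Y_x$ joins the cell of $y_i$.

Hence, if $x$ is cut, there is an $i$ such that $|R-d(x,y_i)|\le8\rho$ and $y_i$ has the earliest clock among $y_1,\dots,y_i$. For fixed $i$ these two events are independent. With $t=\Delta/\rho\ge D$, the probability that $x$ is cut is therefore at most
\[
\frac{16}{t}\sum_{i=1}^N\frac{w_i}{w_1+\dots+w_i}
\le\frac{16}{t}\Bigl(1+\ln\frac{w_1+\dots+w_N}{w_1}\Bigr)
\le\frac{16}{t}\bigl(1+\ln K+q\ln(32t)\bigr).
\]
By~\eqref{eq:D}, this is at most $t^{-1/2}$.
\end{proof}

\subsubsection{All levels together}

We reveal the random draws in order of level. At step $\ell$ we split all nodes of level $\ell$, including the draws of their children's levels in line~\ref{ln:level}. Suppose that (E1) and (E2) have held at all active nodes so far. By Lemma~\ref{lem:split}(b), for each $j$ the active nodes $P$ with $j\in J_P$ form a path from the root. Successive levels on this path differ by more than $H$.

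It follows that the active nodes of one level have disjoint client sets and disjoint index sets. Moreover, an index is light at most once, since it is then passed to no child. So at most $\theta$ clients are ever lost.

We need two more events at each step $\ell$. For $\rho\in\cR_0$, let $N_\rho$ be the number of $j\in J_0$ with $\rho_j=\rho$.
\begin{description}
\item[(E3)] For each $\rho=s_\ell4^{-i}\in\cR_\ell$, the active nodes of level $\ell$ together have at most $8D^{-1/2}2^{-i/2}N_\rho$ clean cut landmarks $x$ with $\rho(x)=\rho$.
\end{description}
For $b\ge1$, let \emph{band $b$} be $\{j\in J_0:s_b<r_j\le s_{b-1}\}$, and let $n_b$ be its size. For an active child $Q$ created at step $\ell$, let $n_b(Q)$ be the number of indices of $J_Q$ in band $b$. Define the following sums over these children:
\[
n_{\ell,b}=\sum_Qn_b(Q),\qquad X_{\ell,b}=\sum_{Q:\ \ell(Q)=b}n_b(Q).
\]
\begin{description}
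\item[(E4)] For each $b\in\{\ell+H+1,\dots,\ell+2H\}$, we have $X_{\ell,b}\le2n_{\ell,b}/H+MH$.
\end{description}

\begin{lemma}\label{lem:prob}
With probability $2^{-O(k\log^2(k/\eps))}$, (E1) and (E2) hold at every active node that is split, and (E3) and (E4) hold at every step.
\end{lemma}
\begin{proof}
Condition on any history before step $\ell$ in which all the events hold. We bound the probability of each event given the preceding ones.

\emph{(E1).} The samples must avoid a set of at most $(k+1)\theta$ clients. This has probability at least $e^{-(k+1)}$; if $\theta=0$, the set is empty. If $j$ is heavy at $P$, then $w=|A_j\cap P|\ge\max(1,\theta/k)$, so $w/(\theta+1)\ge1/(k+1)$. The set $A_j\cap P$ is thus hit with probability at least $1-e^{-1/(k+1)}\ge1/(k+2)$. All the sets involved are disjoint. So (E1) holds at all active nodes of level $\ell$ with probability at least $e^{-(k+1)}(k+2)^{-k}$.

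\emph{(E2).} As long as the genuine landmarks have drawn the required values, each new genuine landmark has a new index $j(x)$. So at most $k$ draws must be correct at this step, whatever the other landmarks draw. The probability is at least $\nu^{-k}$.

\emph{(E3).} At most $N_\rho$ clean landmarks have $\rho(x)=\rho=s_\ell4^{-i}$. By Lemma~\ref{lem:cut}, the expected number of cut ones is at most $D^{-1/2}2^{-i}N_\rho$. By Markov's inequality, the bound for this $i$ fails with probability at most $2^{-i/2}/8$. Since $\sum_{i\ge0}2^{-i/2}<3.5$, (E3) holds with probability at least $1/2$.

\emph{(E4).} The active children and their index sets are determined before line~\ref{ln:level}. By Lemma~\ref{lem:split}(d), $X_{\ell,b}$ is a sum of independent variables with values in $[0,M]$. Its mean is $\mu=n_{\ell,b}/H$, so its variance is at most $M\mu$. By Chebyshev's inequality,
\[
\Pr[X_{\ell,b}>2\mu+MH]\le\frac{M\mu}{(\mu+MH)^2}\le\frac1{4H}.
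\]
There are $H$ values of $b$, so (E4) holds with probability at least $3/4$.

One step thus succeeds with probability $2^{-O(k\log(k/\eps))}$, and there are at most $\nu$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Assume the events of Lemma~\ref{lem:prob}. Open all active nodes and the walls of their clean landmarks. Place the following balls.
\begin{itemize}
\item At an active node of level $\ell$, place $\ball(c_j,r_j+5\Delta_\ell)$ for every large $j$.
\item At an open wall $W_x$, place $\ball(c_{j(x)},11\rho(x))$. This ball contains $W_x$.
\end{itemize}
By Lemma~\ref{lem:split}(d), no node has more than $M$ balls. Large indices are not passed to children, so by Lemma~\ref{lem:split}(b) no index is used twice. All indices used belong to $J_0$. This proves (i).

\emph{Coverage.} Take a client $v\in P_0\setminus Z$ that is not lost, and let $P$ be the deepest open node containing it. If $P$ is a wall, then $v$ is credited. Otherwise $P$ is active, and by~\eqref{eq:inv}, $v\in A_j$ for a large or heavy $j\in J_P$. If $P$ is a leaf, then $j$ is large and $v$ is credited. If $P$ is split, then $v$ lies in no open child, so Lemma~\ref{lem:split}(c) gives $d(v,U)\le5\Delta$. Again a ball at $P$ covers $v$. At most $\theta$ clients are lost, so (ii) follows from~\eqref{eq:slack}.

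\emph{Cost.} We have $f(r)\le f(r^*)+2\eps\tau\le2\tau$. We divide the increases of the radii over $r$ into five vectors, each of norm at most $\eps\tau$. The triangle inequality then gives (iii).

First, the radius of $j^*$ increases by at most $4\Delta_0=4D\sigma\tau\le\eps\tau$.

Second, consider the balls at walls. For a fixed $\rho$, different levels correspond to different values of $i$ in (E3). So at most $28D^{-1/2}N_\rho$ wall balls have radius $11\rho$. Each can be assigned its own $\lfloor\sqrt D/28\rfloor$ indices $j$ with $\rho_j=\rho$, and these have $r_j>\rho/4$. By Lemma~\ref{lem:dil} with $\lambda=44$ and by~\eqref{eq:D}, the wall radii have norm at most $88\cdot(\eps/176)\cdot2\tau=\eps\tau$.

It remains to bound the increase $5Ds_b$ of each index $j$ that is large at a node of level $b$. Call $j$ \emph{critical} if it lies in band $b$. If $j$ is not critical, then $r_j>\Lambda s_b$, and the increase is at most $\eps r_j/2$. These increases form the third vector, whose norm is at most $\eps f(r)/2\le\eps\tau$.

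The number of critical indices in band $b$ is $\sum_\ell X_{\ell,b}$, where $\ell$ ranges over the steps with $b-2H\le\ell\le b-H-1$. The path of an index has at most one level in this range, so $\sum_\ell n_{\ell,b}\le n_b$. By (E4), band $b$ has at most $2n_b/H+MH^2$ critical indices.

Put the increases of $MH^2$ critical indices from each band in the fourth vector, taking all of them if there are fewer. Its norm is at most its sum, which is at most
\[
5DMH^2\sum_{b\ge1}s_b\le5DMH^2s_0=\eps\tau .
\]
The fifth vector has at most $2n_b/H$ entries from band $b$. Each can be assigned its own $\lfloor H/2\rfloor$ indices of that band, and these have $r_j>s_b$. By Lemma~\ref{lem:dil} with $\lambda=5D$, its norm is at most $10D\,(H/2)^{-1/a}\cdot2\tau\le\eps\tau$.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:dp}
Given the tree, the allowed colors and $\hat r$, a placement of maximum credit can be computed in time $2^{O(k)}\nu\,n^{M+O(1)}$.
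\end{lemma}
\begin{proof}
The tree has depth at most $\nu$, so it has $O(\nu n)$ nodes. For a node $P$ and a set $I$ of colors, let $V(P,I)$ be the maximum credit of a placement in the subtree of $P$ that uses only colors from $I$. We compute these values bottom-up.

Enumerate the at most $M$ centers placed at $P$. A center determines its color and hence its radius. If $P$ is a leaf, count its clients covered by these balls. Otherwise, a closed child $Q$ contributes the number of its clients covered by these balls, and an open child contributes $V(Q,I_Q)$. The sets $I_Q$ must be pairwise disjoint and avoid the colors used at $P$. Process the children one at a time, storing the best total for each set of colors used so far. This takes $2^{O(k)}$ operations per child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
A trial considers $n^{O(M_0)}$ triples $(\tau,\theta,T)$ and $O(k/\eps)^k$ vectors $\hat r$. By Lemma~\ref{lem:dp}, it takes time $2^{O(k\log(k/\eps))}n^{O(M+M_0)}$.

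Fix a target and an enumerated $\tau$ for which an admissible norm exists. With probability at least some $\pi=2^{-O(k\log^2(k/\eps))}$, the target is colorful and the placement of Lemma~\ref{lem:structure} exists. Round its radii up to multiples of $\eta$. This adds at most $k\eta=\eps\tau$ to the norm. All radii are then at most $(1+8\eps)\tau\le2\tau$, so the algorithm tries the rounded vector. The placement it computes has at least the same credit, and hence gives a feasible solution. This solution has cost at most $f(r^*)+8\eps\tau$ for every admissible $f$.

It suffices to consider targets in which each radius is a distance from its center. There are $n^{O(k)}$ pairs of such a target and a value $\tau$. After $O(\pi^{-1}k\log n)$ trials, every pair that has an admissible norm has succeeded, with probability at least $1-1/n$.

Now let $\rep(f)\le m$, and take a target that is optimal for $f$. If $f(r^*)>0$, then $\|r^*\|_\infty\le f(r^*)\le k\|r^*\|_\infty$, so some enumerated $\tau$ lies in $[f(r^*),2f(r^*)]$. The list then has a solution of cost at most $(1+16\eps)f(r^*)$. If $f(r^*)=0$, take $\tau$ to be the smallest positive distance. The solution found has all radii at most $8\eps\tau<\tau$, so they shrink to zero. Replacing $\eps$ by $\eps/16$ completes the proof.
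\end{proof}

\section{Hardness for Unbounded Repetition Number}\label{sec:hard}

We use the following theorem of Karthik, Laekhanukit and Manurangsi.

\begin{theorem}[\cite{KLM19}]\label{thm:klm}
For every computable function $g$ with $g(\kappa)\ge\kappa$, it is W[1]-hard, with parameter $\kappa$, to distinguish graphs that have a dominating set of size at most $\kappa$ from graphs that have none of size at most $g(\kappa)$.
\end{theorem}

We first find a vector whose norm barely changes under repetition.

\begin{lemma}\label{lem:flat}
Suppose that $\sup_k\rep(f_k)=\infty$, and fix a rational $\xi>0$. Given $\kappa\ge2$, one can compute an integer $k$ and a positive rational vector $y=(y_1,\dots,y_h)$ such that $\kappa h\le k$ and $f_k(y^{(\kappa)})<(1+\xi)f_k(y)$.
\end{lemma}
\begin{proof}
Choose an integer $t\ge1$ with $(1+\xi)^t\ge2$, and choose $k$ with $\rep(f_k)>\kappa^t$. There is a positive vector $x$ with at most $k/\kappa^t$ entries such that $f_k(x^{(\kappa^t)})<2f_k(x)$. Hence one of the $t$ ratios $f_k(x^{(\kappa^{i+1})})/f_k(x^{(\kappa^i)})$, $0\le i<t$, is below $1+\xi$. Take $y=x^{(\kappa^i)}$ for this $i$.

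The inequality is strict, so $y$ can be made rational. Searching over all $k$, all rational $y$ and all precisions eventually certifies such a pair.
\end{proof}

The next theorem contains Theorem~\ref{thm:main}(ii). Its proof takes one scaled copy of the classical $k$-supplier gadget~\cite{HS86} for each entry of $y$. Part (b) uses forbidden centers, as in~\cite{CKMN01,Gad26a}.

\begin{theorem}\label{thm:hard}
Suppose that $\sup_k\rep(f_k)=\infty$, and fix $\delta\in(0,1)$. The following are W[1]-hard with parameter $k$:
\begin{enumerate}
\item[(a)] $(3-\delta)$-approximation with separate facilities and clients, no quotas and no outliers;
\item[(b)] $(3-\delta)$-approximation with $F=C=X$, upper quotas on two groups, and outliers;
\item[(c)] $(2-\delta)$-approximation with $F=C=X$, no quotas and no outliers.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a rational $\xi\in(0,\delta/3]$, so that $(3-\delta)(1+\xi)<3$ and $(2-\delta)(1+\xi)<2$. Given a graph $(V,E)$ and $\kappa\ge2$, compute $k$ and $y$ by Lemma~\ref{lem:flat}, and write $f=f_k$. We reduce from Theorem~\ref{thm:klm} with $g(\kappa)=k$. We may assume $|V|>k$, since otherwise the graph is not a no-instance.

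(a) For each $i\in[h]$, create a block with one facility and one client for every vertex. In block $i$, facility $u$ and client $v$ are at distance $y_i$ if $u$ dominates $v$, and at distance $3y_i$ otherwise. Two facilities, or two clients, of block $i$ are at distance $2y_i$. Points in different blocks are at distance $3\|y\|_1$. These distances form a metric.

In a yes-instance, open a dominating set in each block $i$ with radius $y_i$, and add zero-radius balls to reach $k$ centers. The cost is at most $f(y^{(\kappa)})<(1+\xi)f(y)$.

In a no-instance, consider any feasible solution. If a ball meets two blocks, the cost is at least $3\|y\|_1\ge3f(y)$. Otherwise, the clients of block $i$ are covered from at most $k$ centers in that block. These centers do not form a dominating set, so one of them has radius at least $3y_i$. The radius vector thus dominates a permutation of $3y$, and again the cost is at least $3f(y)$. A $(3-\delta)$-approximation therefore distinguishes the two cases.

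(b) Put $z=h|V|$. Replace each client of (a) by $z+1$ copies, keeping the same distance rules. Make every point both a client and a facility. The former facilities form a group with upper quota $k$, and the copies form a group with upper quota $0$. In a yes-instance, the solution above leaves only former facilities uncovered, and there are $z$ of them. Conversely, any feasible solution uses only former facilities and covers a copy of every former client. So the lower bound of (a) still applies.

(c) Let block $i$ be a copy of $V$, with distance $y_i$ between adjacent vertices and $2y_i$ between other distinct vertices. Keep the distance $3\|y\|_1$ between blocks. The argument of (a) gives cost below $(1+\xi)f(y)$ in a yes-instance and at least $2f(y)$ in a no-instance.
\end{proof}

\section{Extension to Several Outlier Budgets}\label{sec:ext}

Suppose that the clients are partitioned into classes $C_1,\dots,C_\omega$, and that at most $z_e$ clients of $C_e$ may stay uncovered. For the sum of radii without quotas, Liu et al.~\cite{LGXZ25} gave an FPT $(7+\eps)$-approximation for this problem. They also gave a $(2+\eps)$-approximation when the number of outliers is a further parameter.

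\begin{theorem}
For every fixed $\omega$, $m$ and $\eps>0$, fair norm of radii with $\omega$ outlier budgets has a randomized FPT $(1+\eps)$-approximation for all norms with $\rep(f)\le m$.
\end{theorem}
\begin{proof}
We make three changes to Section~\ref{sec:alg}.

First, divide $\sigma$ by $\omega$ and put $M_0=\lceil(4/\sigma)^a\rceil+\omega$. For each class $e$, let $\theta_e$ be the maximum of $|Z\cap C_e\cap\ball(c_j,4\Delta_0)|$ over the $j$ with $r_j\le s_0$, and add a maximizing ball to $T$. Classes may share a ball. These balls cost at most $4\omega\Delta_0\le\eps\tau$ in total, and~\eqref{eq:slack} holds within each class. The algorithm enumerates $(\theta_1,\dots,\theta_\omega)$.

Second, sample the clients of $C_e$ with probability $1/(\theta_e+1)$. Call an index that is not large \emph{heavy} if $|A_j\cap P\cap C_e|>\theta_e/k$ for some $e$. Then class $e$ loses at most $\theta_e$ clients, and the sample must avoid at most $(k+1)\theta_e$ of its clients. So (E1) holds at one step with probability at least $\exp(-\omega(k+1))\,(k+2)^{-k}$. The rest of the proof of Lemma~\ref{lem:structure} is unchanged, and it credits every client of $P_0\setminus Z$ that is not lost.

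Third, in Lemma~\ref{lem:dp}, store all attainable vectors of credits per class instead of the maximum credit. This multiplies the running time by $n^{O(\omega)}$. At the root, choose a vector that meets every budget together with $T$.
\end{proof}

\end{document}
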